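\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{On the sharp form of Malik's inequality in $L^q$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For polynomials $p$ of degree at most $n$ with no zeros in $|z|<K$, where $K>1$, Govil and Rahman proved in 1969 a bound for
$\|p'\|_q/\|p\|_q$ on the unit circle which is not sharp. We find the sharp bound for every $0<q<\infty$ as soon as $n(K-1)$ exceeds
a constant depending only on $q$: it is attained by $(z+K)^n$. A condition of this form is necessary. For $q=2$ it is enough that
$K^2\ge 1+2/n$, and for large $n$ the extremal polynomial changes from $z^n+K^n$ to $(z+K)^n$ at $K^{2n}=3+o(1)$.
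\end{abstract}
\maketitle

\section{Introduction} \label{introduction}

Following Lax's proof \cite{Lax} of a conjecture of Erd\H{o}s, many authors have studied how Bernstein's inequality improves when
the zeros of the polynomial are kept out of a disk. The problem is the following. For $0<q<\infty$ put
\[ \|p\|_q=\Big(\frac1{2\pi}\int_0^{2\pi}|p(e^{i\theta})|^q\,d\theta\Big)^{1/q}, \]
and let $\|p\|_\infty$ be the maximum of $|p|$ on the unit circle. Let $\mathcal P_n(K)$ be the set of polynomials of degree at most
$n$ with no zeros in $|z|<K$. One asks for the supremum $B_q(n,K)$ of $\|p'\|_q/\|p\|_q$ over $\mathcal P_n(K)$.

For $K=1$ the supremum is attained by $z^n+1$. This is due to Lax for $q=\infty$, to de Bruijn \cite{deB} for $q\ge1$, and to Rahman
and Schmeisser \cite{RS88} for $q<1$. For $K>1$, Malik \cite{Mal69} proved that $B_\infty(n,K)=n/(1+K)$, and Govil and Rahman
\cite{GR} proved for $q\ge 1$ that
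\begin{equation} B_q(n,K)\le n/\|z+K\|_q . \label{GR} \end{equation}
This bound has been extended to $q<1$, to polar derivatives, and to forms involving the individual zeros; see for instance \cite{GG}
and \cite{Rat}. It is not sharp for $K>1$ and finite $q$, and as far as we know the best constant has remained unknown, even for
$q=2$. Our main result is the following.

\begin{theorem} \label{main-thm}
For every $q\in(0,\infty)$ there are constants $c_q,c_q'>0$ with the following property. If $n(K-1)\ge c_q$, then
\begin{equation} B_q(n,K)=n\,\frac{\|(z+K)^{n-1}\|_q}{\|(z+K)^n\|_q}, \label{sharp} \end{equation}
and the supremum is attained only by the polynomials $a(z+Ke^{i\alpha})^n$. If $n\ge2$ and $0\le n(K-1)\le c'_q$, then \eqref{sharp}
is false.
\end{theorem}

Thus the problem is solved in every degree when $K\ge1+c_q$, and in all but finitely many degrees for each $K>1$. The right side of
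\eqref{sharp} is asymptotic to $n/(1+K)$ as $n\to\infty$, so \eqref{GR} loses a constant factor. For $q=2$ we can be more precise.

\begin{theorem} \label{L2-thm}
Let $K>1$.
\begin{itemize}
\item[a)] If $K^2\ge1+2/n$, then \eqref{sharp} holds with $q=2$, that is,
\[ B_2(n,K)^2=\sum_{k=0}^n k^2\binom nk^2K^{-2k}\Big/\sum_{k=0}^n\binom nk^2K^{-2k}. \]
\item[b)] If $K^{2n}\le3$, then $B_2(n,K)^2=n^2/(1+K^{2n})$, and $z^n+K^n$ is extremal.
\item[c)] For each $\varepsilon>0$ there is $n_0$ such that the formula in a) holds whenever $n\ge n_0$ and $K^{2n}\ge3+\varepsilon$.
\end{itemize}
\end{theorem}

For $K\le 1$ the formula in b) is due to Rahman (see \cite[Chapter 6]{MMR}). Part b) needs only the classical comparison of a
polynomial with its reciprocal, used in \cite{Rah61} and \cite{Mal63}. We claim no priority for it, and include it because, with c),
it locates the transition. Related $L^2$ problems were studied by Akopyan \cite{Ako}. We do not compute $c_q$, and in the range
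$1<K<1+c_q/n$ we determine $B_q(n,K)$ only in the cases covered by Theorem \ref{L2-thm}.

The proof of Theorem \ref{main-thm} runs as follows. A M\"obius transformation turns the logarithmic derivative of $p$ into the mean
of $n$ points of a fixed disk. As in the Gauss--Lucas theorem, the mean lies in that disk, and it reaches the boundary only when all
the zeros coincide on $|z|=K$. Let $\delta$ measure its distance from the boundary. We add to the integral to be estimated an exact
derivative, chosen so that the new integrand vanishes where $\delta=0$. This device is borrowed from Stein's method in probability
\cite{Ste}. What is left is at most the integral of an explicit function against $\delta|p|^q\,d\theta$, and rough estimates show that
this is negative. Theorem \ref{L2-thm} is proved in the same spirit, with summation by parts on the coefficients.

We recall two classical results, which are used in Section \ref{sec-L2}. The first can be found in \cite[Chapter 3]{RS02}, and the
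second is the basis of Clunie's method \cite{Clu}.

\begin{theorem}[Grace--Walsh--Szeg\H{o}] \label{GWS}
Let $\Phi$ be a symmetric polynomial in $n$ variables, of degree at most one in each, and let $D$ be a disk. Every value of $\Phi$ on
$D^n$ has the form $\Phi(z,\ldots,z)$ with $z\in D$.
\end{theorem}

\begin{proposition} \label{major}
If $g=\sum g_jz^j$ and $h=\sum h_jz^j$ are holomorphic and $|g|\le|h|$ in $|z|<1$, then
$\sum_{j\le k}|g_j|^2\le\sum_{j\le k}|h_j|^2$ for every $k$.
\end{proposition}

\section{Proof of Theorem \ref{main-thm}}

We begin with the last assertion. Let $R_n(K)$ be the quotient of norms in \eqref{sharp}. By the Cauchy--Schwarz inequality it is
strictly decreasing in $n$. The polynomial $z^n+K^n$ gives $B_q(n,K)\ge nR_1(K^n)$. If $n(K-1)$ is small, then $K$ and $K^n$ are close
to $1$, and so $R_1(K^n)>R_2(K)\ge R_n(K)$ for $n\ge2$.

Now let $K>1$ and put
\[ r=\frac1K,\qquad \rho=\frac1{1-r},\qquad N=qn,\qquad \lambda=Nr,\qquad L=\frac\lambda\rho . \]
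In this section the constants implied by $\lesssim$ and $O(\cdot)$ depend only on $q$. So does the exponent $A$, which may change from
line to line.

We may write $p=\ell_1\cdots\ell_n$, with $\ell_j(z)=1+\zeta_jz$ and $|\zeta_j|\le r$. For $z=e^{i\theta}$ define
\[ Z_j=\frac{1-K\zeta_jz}{1+\zeta_jz},\qquad Z=\frac1n\sum_jZ_j,\qquad\text{so that}\qquad \frac{zp'}{p}=\frac{n(1-Z)}{1+K}. \]
Write $Z=x-iv$ with $x,v$ real, and set
\[ u=|Z|^2,\qquad x_*=\frac u{2\rho},\qquad \delta=x-x_* . \]
Then $|1-Z|^2=1+ru-2\delta$, and
\begin{equation}
2\rho\delta=\rho^2-|Z-\rho|^2=\frac1n\sum_j\big(\rho^2-|Z_j-\rho|^2\big)+\frac1n\sum_j|Z_j-Z|^2 . \label{delta}
\end{equation}
A direct computation gives
\begin{align*}
\rho^2-|Z_j-\rho|^2&=\frac{\rho^2(1-r^2)(1-K^2|\zeta_j|^2)}{|\ell_j|^2},\\
\frac1n\sum_j|Z_j-Z|^2&=\frac{(1+K)^2}{n^2}\sum_{j<k}\frac{|\zeta_j-\zeta_k|^2}{|\ell_j\ell_k|^2}.
\end{align*}
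Hence the $Z_j$ and $Z$ lie in the closed disk of centre $\rho$ and radius $\rho$, so $u\le4\rho^2$ and $0\le x_*\le x\le\sqrt u$.
Moreover, $\delta$ is a combination of the functions $|\ell_j|^{-2}$ and $|\ell_j\ell_k|^{-2}$ with non-negative constant
coefficients. It vanishes identically exactly when all the $\zeta_j$ are equal and of modulus $r$.

Let a dot denote $(1+K)\,d/d\theta$. Then $\dot Z_j=-i(1-Z_j)(K+Z_j)$ and $(\log|\ell_j|)^{\cdot}=\im Z_j$. Put
$V=\frac1n\sum(Z_j-Z)^2$, so that $|V|\le2\rho\delta$ by \eqref{delta}. Averaging over $j$, we obtain
\begin{equation} \label{dyn}
\begin{aligned}
\dot v&=K-(K-1)x+u-2x^2-\re V,\\
\dot u&=2v(K+u)-2\im(\bar ZV),\\
(|p|^q)^{\cdot}&=-Nv|p|^q .
\end{aligned}
\end{equation}

We next construct the exact derivative. Let $F(s)=s^{q/2}$, and denote its divided differences by $F[s,s']$. For $0\le u\le4\rho^2$
put $t=u/(4\rho^2)$ and
\begin{gather*}
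f(u)=\frac{F(1+ru)-1}r,\qquad b(u)=u(1-t),\\
W(u)=(1+ru)^{-N/2},\qquad m(u)=\frac{W(u)}{(1+ru)\sqrt{b(u)}} .
\end{gather*}
Let $c$ be the mean of $f$ on $[0,4\rho^2]$ with respect to the weight $m$, and define $\Gamma$ by
\begin{equation} 2\sqrt{b(u)}\,W(u)\Gamma(u)=\int_0^u(c-f)m=\int_u^{4\rho^2}(f-c)m . \label{Gamma} \end{equation}
Since $f$ is increasing, $\Gamma\ge0$. Differentiation gives
\begin{equation} (1+ru)(b'\Gamma+2b\Gamma')-\lambda b\Gamma=c-f . \label{ode} \end{equation}

\begin{proposition} \label{prop-Gamma}
The function $\Gamma$ is continuously differentiable on $[0,4\rho^2]$. If $r\le1/2$ and $\lambda\le\lambda_0$, then
$\Gamma+|\Gamma'|$ is bounded by a constant depending only on $q$ and $\lambda_0$. If $L\ge4$, then
\begin{align}
\Big|\lambda\Gamma-\frac fb\Big|+|\Gamma'|&\lesssim\frac{(1+u)^A}{1+\lambda u}&&\text{for }u\le2\rho^2, \label{near}\\
\Gamma+|\Gamma'|&\lesssim\lambda^A&&\text{for }u\ge2\rho^2. \label{far}
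\end{align}
\end{proposition}

\begin{proof}
We have $0\le f'\lesssim(1+u)^{q/2}$, $0\le f\lesssim u(1+u)^{q/2}$, $0\le c\lesssim\rho^A$ and $|W'/W|\le\lambda/2$. In the two
integrals of \eqref{Gamma}, write the variable of integration as $u\xi^2$ and as $u_\xi=4\rho^2-(4\rho^2-u)\xi^2$ respectively. This
gives
\begin{align}
\Gamma(u)&=\int_0^1\frac{(c-f(u\xi^2))\,W(u\xi^2)}{W(u)(1+ru\xi^2)\sqrt{(1-t)(1-t\xi^2)}}\,d\xi, \label{left}\\
\Gamma(u)&=4\rho^2\int_0^1\frac{(f(u_\xi)-c)\,W(u_\xi)}{W(u)(1+ru_\xi)\sqrt{uu_\xi}}\,d\xi . \label{right}
\end{align}
So $\Gamma$ is smooth up to both endpoints. As $W(u_\xi)\le W(u)$, formula \eqref{right} gives
$\Gamma+|\Gamma'|\lesssim(1+\lambda)\rho^A$ for $u\ge2\rho^2$. Together with \eqref{left} for $u\le2\rho^2$, this proves the second
assertion. It also proves \eqref{far}, since $\rho\le\lambda$ when $L\ge4$.

For \eqref{near}, note that $N\ge\lambda\ge4$. Let $\sigma$ be a random variable with $\Prob(\sigma>s)=(1+rs)^{-N/2}$ for $s\ge0$.
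Then
\[ \E\sigma\le4/\lambda,\qquad \Prob(\sigma\le1/\lambda)\ge1-2^{-1/2},\qquad \Prob(\sigma>1/3)\le e^{-\lambda/8}, \]
and the density of $\sigma$ is at most $\lambda e^{-\lambda/8}$ beyond $1/3$. Fix $u\le2\rho^2$ and put $U=u+(1+ru)\sigma$. If $H$ is
integrable on $(0,4\rho^2)$ and is extended by zero, a change of variable gives
\begin{equation} \int_u^{4\rho^2}H\sqrt b\,m=\frac2\lambda\,W(u)\,\E H(U). \label{expect} \end{equation}
When $\sigma\le1/3$ we have $U\le3\rho^2$ and $1+U\le2(1+u)$. For $H=f/\sqrt b$ and for $H=(f-c)/\sqrt b$ we have
$\int|H|\lesssim\rho^A$, so the event $\sigma>1/3$ contributes $O(\lambda^Ae^{-\lambda/8})$ to $\E H(U)$.

Take first $u=0$. Then $\E H(U)\lesssim\lambda^{-1/2}$ for $H=f/\sqrt b$, while $\E H(U)\gtrsim\lambda^{1/2}$ for $H=1/\sqrt b$.
Therefore $c\lesssim1/\lambda$. For $u\le1/\lambda$, formula \eqref{left} now gives $\Gamma\lesssim1/\lambda$ and
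$|\Gamma'|\lesssim1$, which is \eqref{near} in this range.

For $1/\lambda\le u\le2\rho^2$, take $H=(f-c)/\sqrt b$. On $u\le s\le3\rho^2$ we have $b(s)\ge s/4$ and $c\lesssim s$, so
$|H'(s)|\lesssim(1+s)^{q/2}/\sqrt s$. Hence
\[ \E H(U)=H(u)+O\Big(\frac{(1+u)^A}{\lambda\sqrt u}\Big), \]
where the exponentially small terms have been absorbed using $u\le2\lambda^2$. By \eqref{Gamma} and \eqref{expect},
\[ \lambda b\Gamma=\sqrt b\;\E H(U)=f-c+O\big((1+u)^A/\lambda\big). \]
This bounds the first term of \eqref{near}, and shows that $\Gamma\lesssim(1+u)^A/\lambda$. Equation \eqref{ode} then gives
$b|\Gamma'|\lesssim(1+u)^A/\lambda$, which bounds the second term.
\end{proof}

Consider the periodic function $g=r^2v\,\Gamma(u)$ of $\theta$. By \eqref{dyn} and $v^2=u-x^2$,
\begin{align*}
r^{-2}(\dot g-Nvg)={}&\Gamma\,\big(K-(K-1)x+u-2x^2\big)+\big(2(K+u)\Gamma'-N\Gamma\big)(u-x^2)\\
&-\Gamma\re V-2v\Gamma'\im(\bar ZV).
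\end{align*}
We have $K-(K-1)x_*+u-2x_*^2=(K+u)b'(u)$ and $u-x_*^2=b(u)$. So if we replace $x$ by $x_*$ and $V$ by $0$, then by \eqref{ode} the
right side becomes $r^{-2}(C-F(1+ru))$, where $C=1+rc$. We estimate the error of this replacement using
$x^2-x_*^2=(x+x_*)\delta$, $|V|\le2\rho\delta$ and $\Gamma\ge0$. The result is the pointwise inequality
\begin{equation} |1-Z|^q-C+\dot g-Nvg\le\delta\psi, \label{key} \end{equation}
where
\begin{align*}
\psi={}&-2F[1+ru-2\delta,\,1+ru]+r(x+x_*)\lambda\Gamma\\
&+4r\sqrt u\,(1+ru)|\Gamma'|+2r^2\rho\,(\Gamma+2u|\Gamma'|).
\end{align*}
Both sides of \eqref{key} vanish when $\delta=0$. Since $(\dot g-Nvg)|p|^q=(g|p|^q)^{\cdot}$, integration gives
\[ \Big(\frac{1+K}n\Big)^q\|p'\|_q^q-C\|p\|_q^q\le\frac1{2\pi}\int_0^{2\pi}\psi\,\delta|p|^q\,d\theta , \]
and the left side is zero when $\delta\equiv0$. Thus $C$ is exactly the constant that corresponds to $(z+K)^n$.

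From now on suppose $\delta\not\equiv0$, and let $\Prob$ and $\E$ refer to the probability measure on the circle proportional to
$\delta|p|^q\,d\theta$. The theorem, with its case of equality, will follow once we show that $\E\psi<0$.

\begin{proposition} \label{prop-conc}
If $L\ge1$, then for $y\ge0$ and integers $k\ge1$,
\[ \Prob(x>9/8+y)\le2e^{-Ly/50},\qquad \E v^{2k}\le C_kL^{-k}, \]
where $C_k$ depends only on $k$.
\end{proposition}

\begin{proof}
By the description of $\delta$, our measure is a mixture of probability measures with densities proportional to
$\omega=|p|^q|\ell\tilde\ell|^{-2}$. Here $\ell$ and $\tilde\ell$ have the form $1+\zeta z$ with $|\zeta|\le r$, and $\zeta=0$ is
allowed. It is enough to treat one such measure.

Let $\tau=(1-r)/20$. For any such factor $\ell$ and $|z|=1$,
\[ \frac{\ell((1-\tau)z)}{\ell(z)}=1-\frac{\tau\zeta z}{1+\zeta z},\qquad \Big|\frac{\tau\zeta z}{1+\zeta z}\Big|\le\frac1{20}. \]
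For $\ell=\ell_j$ the real part of this quotient is $1+a$, where $a=\tau(\re Z_j-1)/(1+K)$. Since $\log(1+a)\ge a-|a|/20$ and
$\re Z_j\ge0$, the logarithm of its modulus is at least $\tau(19\re Z_j-21)/(20(1+K))$. Therefore
\[ \frac{\omega((1-\tau)z)}{\omega(z)}\ge\frac12\exp\Big(\frac{L(19x-21)}{400(1+r)}\Big). \]
As $\omega$ is the modulus of a function holomorphic in $|z|<K$, its circular means are non-decreasing in the radius. So the left side
has expectation at most $1$, and Markov's inequality gives the first bound. In particular each moment of $x$ is bounded uniformly.

Next, $|\dot\omega/\omega+Nv|\le4\rho$, and $\dot v\le K+u+2\rho\delta=K+2\rho x$ by \eqref{dyn}. Integrating
$(v^{2k-1}\omega)^{\cdot}$ gives
\[ N\,\E v^{2k}\le(2k-1)\,\E\big[v^{2k-2}(K+2\rho x)\big]+4\rho\,\E|v|^{2k-1}. \]
Both $K/N$ and $\rho/N$ are at most $1/L$. By H\"older's inequality, $M=(\E v^{2k})^{1/2k}$ satisfies
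\[ LM^2\le(2k-1)\big(\E(1+2x)^k\big)^{1/k}+4M , \]
and the second bound follows.
\end{proof}

There are now two cases, according to the size of $L$.

\emph{Case a): $L$ is large.} By Proposition \ref{prop-Gamma}, $\psi\lesssim\lambda^A$ for $u>2\rho^2$. For $u\le2\rho^2$, we use
\eqref{near}, $\sqrt u/(1+\lambda u)\le\lambda^{-1/2}$ and $\rho/\lambda=1/L$ to get
\[ \psi\le\psi_0+O\big((1+u)^AL^{-1/2}\big)\lesssim(1+u)^A, \]
where
\[ \psi_0=-2F[1+ru-2\delta,\,1+ru]+\frac{r(x+x_*)F[1,\,1+ru]}{1-t}. \]
Since $x_*=(1-r)u/2$ and $t=(1-r)^2u/4$, the quantity $\psi_0$ is a continuous function of $(r,x,v)$ on the compact set
\[ 0\le r\le1,\qquad \delta\ge0,\qquad x\le5/4,\qquad u\le2, \]
and it does not depend on $n$. If $v=0$ and $x>0$, then $(x+x_*)\delta=u(1-t)$, so that
\[ \delta\psi_0=|1-x|^q-1<0 . \]
If $v=x=0$, then $\psi_0=-q$. By compactness there is $\epsilon\in(0,1/2)$, depending only on $q$, such that $\psi_0\le-\epsilon$ on
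the event $G=\{x\le5/4,\ |v|\le\epsilon\}$. Note that $u<2$ on $G$. Hence
\[ \E\psi\le-\epsilon\,\Prob(G)+O\Big(L^{-1/2}+\E\big[(1+u)^A\mathbf 1_{G^c}\big]+\lambda^A\,\Prob(u>2\rho^2)\Big). \]
By Proposition \ref{prop-conc}, the moments of $u$ are bounded and $\Prob(G)\to1$ as $L\to\infty$. Also, for every $k$,
\[ \Prob(u>2\rho^2)\le\Prob(x>5\rho/4)+\Prob(|v|>\rho/2)\le2e^{-\lambda/400}+4^kC_k\lambda^{-k}. \]
These estimates are uniform in $n$, $K$ and $p$, and $\lambda\ge L$. So there is $L_1=L_1(q)$ such that $\E\psi<0$ whenever
$L\ge L_1$.

\emph{Case b): $L<L_1$.} Since $L=qn(K-1)r^2$, the hypothesis gives $r^2\le L_1/(qc_q)$. If $c_q$ is large, then $r\le1/2$,
$\lambda\le2L_1$ and $u\le16$. By Proposition \ref{prop-Gamma}, all the terms of $\psi$ after the first are $O(r)$. For
$0\le s\le s'$ we have $F[s,s']\ge\min(1,q/2)(s')^{q/2-1}$, and here $1\le s'\le9$. Therefore
\[ \psi\le-\tfrac29\min(1,q/2)+O(r), \]
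which is negative when $c_q$ is large enough. This completes the proof.

\section{Proof of Theorem \ref{L2-thm}} \label{sec-L2}

The notation of this section is independent of the previous one. Let $P(z)=p(Kz)=\sum a_kz^k$, which has no zeros in the open unit
disk. For a constant $C>0$ put
\[ e_k=(C-k^2)K^{-2k},\qquad Q(P)=\sum_{k=0}^ne_k|a_k|^2=C\|p\|_2^2-\|p'\|_2^2 . \]
In each part we take for $C$ the asserted value of $B_2(n,K)^2$. This value is attained by $(z+K)^n$ or by $z^n+K^n$, so we only have
to show that $Q(P)\ge0$.

Theorem \ref{GWS}, applied to the polar form of $P$, shows that $nP(z)+(\alpha-z)P'(z)\ne0$ for $|\alpha|,|z|<1$. Thus
$|P'|\le|nP-zP'|$ in the unit disk, and Proposition \ref{major} gives
\[ S_k:=\sum_{j<k}\big((n-j)^2|a_j|^2-(j+1)^2|a_{j+1}|^2\big)\ge0\qquad(1\le k\le n). \]
For any real numbers $\tau_k$, summation by parts gives
\begin{equation}
\sum_{k=0}^n\big((n-k)^2\tau_k-k^2\tau_{k-1}\big)|a_k|^2=\sum_{k=1}^{n-1}(\tau_{k-1}-\tau_k)S_k+\tau_{n-1}S_n . \label{parts}
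\end{equation}

\emph{Part a).} Here $\sum e_k\binom nk^2=0$. Therefore the numbers
\begin{equation} \tau_k=n^{-2}\binom{n-1}k^{-2}\sum_{j\le k}e_j\binom nj^2\qquad(0\le k\le n-1) \label{tau} \end{equation}
satisfy
\begin{equation} (n-k)^2\tau_k-k^2\tau_{k-1}=e_k\qquad(0\le k\le n), \label{rec} \end{equation}
where terms with a zero coefficient are omitted. They are positive, because $e_k$ changes sign once, from positive to negative. By
\eqref{parts} it suffices to show that they are non-increasing.

The hypothesis $K^2\ge1+2/n$ makes $\phi_k=(k+n/2)K^{-2k}$ non-increasing. Pairing $k$ with $n-k$, we get
$\sum(k-n/2)\phi_k\binom nk^2\le0$, which says that $C\le n^2/4$. It follows that
\[ E_k:=\frac{e_k}{n(n-2k)}=\frac{\phi_k}{2n}\cdot\frac{C-k^2}{n^2/4-k^2} \]
is positive and non-increasing on each of the ranges $0\le k<\sqrt C$ and $n/2<k\le n$.

In the first range, \eqref{rec} says that $\tau_0=E_0$ and that $\tau_k$ is a convex combination of $\tau_{k-1}$ and $E_k$. By
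induction, $\tau_{k-1}\ge\tau_k\ge E_k$. In the second range, it says that $\tau_{n-1}=E_n$ and that $\tau_{k-1}$ is a convex
combination of $\tau_k$ and $E_k$. By descending induction, $\tau_k\le\tau_{k-1}\le E_k$. Finally, for $\sqrt C\le k\le n/2$ we have
$e_k\le0$, so $\tau_k\le k^2\tau_{k-1}/(n-k)^2\le\tau_{k-1}$. This proves a).

For the other two parts put $s=2n\log K$. We may assume $s\le2$: this holds in b), and for $s>2$ part a) applies. Then $e_k$ is
non-increasing. The polynomial $P^*(z)=z^n\overline{P(1/\bar z)}$ has the same norm as $P$, and $|P^*|\le|P|$ in the unit disk. So
Proposition \ref{major} gives $Q(P)\ge Q(P^*)$, that is,
\[ Q(P)\ge\tilde Q(P):=\sum_k\tilde e_k|a_k|^2,\qquad \tilde e_k=\tfrac12(e_k+e_{n-k}). \]
With $y_k=\frac12-\frac kn$, $\Delta=n^2/4-C$ and $\beta(y)=\sinh sy-y\cosh sy$, we have
\begin{equation} K^n\tilde e_k=n^2y_k\,\beta(y_k)-\Delta\cosh sy_k . \label{sym} \end{equation}

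\emph{Part b).} Here $\tilde e_0=0$. The function $1-y^{-1}\tanh sy$ increases with $|y|$, and it is non-negative at $y=1/2$ because
$e^s\le3$. So its product with $y^2$ attains its maximum over $[-\frac12,\frac12]$ at the endpoints. Dividing \eqref{sym} by
$\cosh sy_k$, we see that $\tilde e_k\ge0$ for all $k$. This proves b).

\emph{Part c).} Suppose that $\tilde Q(P)<0$ along a sequence with $n\to\infty$ and $\log(3+\varepsilon)\le s\le2$. We may assume that
$s$ converges. We may also assume that $P=\prod_{j=1}^n(1+\zeta_jz)$ with all $|\zeta_j|=1$. Indeed, if $P$ is not a multiple of such a
polynomial, then $|P^*|<|P|$ in the unit disk. Each $P+e^{i\alpha}P^*$ then has $n$ zeros on the unit circle, and the mean of
$\tilde Q(P+e^{i\alpha}P^*)$ over $\alpha$ is $2\tilde Q(P)<0$.

Now $|a_k|=|a_{n-k}|$, so $S_n=0$. Define $\tau_k$ by \eqref{tau} with $\tilde e_j$ in place of $e_j$, and let
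$d_k=\tau_{k-1}-\tau_k$. Then $d_k=d_{n-k}$, and $\tilde Q(P)=\sum d_kS_k$ by \eqref{parts}. We claim that, uniformly in $k$,
\begin{equation} 2nK^nd_k=\beta'(y_k)+O(n^{-1/2}). \label{dk} \end{equation}

Put $w=n/2-k$. Under the hypergeometric weights proportional to $\binom nk^2$, the second moment of $w$ is $n^2/(8n-4)$ and the fourth
is $O(n^2)$. So $\sum\tilde e_k\binom nk^2=0$ and \eqref{sym} give $\Delta=\beta'(0)n/8+O(1)$. For $w\ge1$, eliminating $\tau_k$ from
two consecutive equations \eqref{rec} gives
\[ w(n-k-1)^2d_{k+1}-(w-1)k^2d_k=(w-1)\tilde e_k-w\tilde e_{k+1}. \]
The two coefficients on the left differ by $D=(2n-1)w(w-1)+n^2/4$. By \eqref{sym}, $K^n$ times the right side equals
\[ nw(w-1)\Big(\beta\Big(\frac wn\Big)-\beta\Big(\frac{w-1}n\Big)\Big)+\Delta\Big(1+O\Big(\frac{w^2}{n^2}\Big)\Big)
=\frac D{2n}\Big(\beta'(y_k)+O\Big(\frac1n\Big)\Big), \]
where we used $\beta'(y_k)=\beta'(0)+O(w^2/n^2)$. Thus $2nK^nd_{k+1}$ is a convex combination of $2nK^nd_k$ and
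$\beta'(y_k)+O(1/n)$. The weight of the second term is
\[ \frac D{w(n-k-1)^2}\ge\frac{w-1}n+\frac1{4w}\ge\frac1{\sqrt n}-\frac1n , \]
and it equals $1$ for $k=0$. Since $\beta'(y_{k+1})-\beta'(y_k)=O(1/n)$, induction gives \eqref{dk} for $k\le n/2$, and symmetry gives
the rest.

As $\tilde Q(P)<0$, the sum $S=\sum S_k$ is positive. Passing to a subsequence, the probability measures with mass $S_k/S$ at $y_k$
converge weakly to a measure $\nu$ on $[-\frac12,\frac12]$. From now on $s$ and $\beta$ denote the limiting ones. By \eqref{dk},
$\int\beta'\,d\nu\le0$. On the other hand, $s>\log3$ implies that $\beta(y)/y$ is positive on $[-\frac12,\frac12]$. Choose $\kappa>0$
smaller than its minimum, so that in particular $\kappa<\beta'(0)$. We obtain a contradiction by showing that
$\int\beta'\,d\nu\ge\kappa$.

Suppose first that $S\le n^{-7}\|P\|_2^2$ along a subsequence. Let $P_{ij}=\sum_k a_k^{ij}z^k$ be $P$ with its $i$th and $j$th factors
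removed, and put $T=nP-zP'$. We have $T/P=\sum1/(1+\zeta_jz)$ and $P'/P=\sum\zeta_j/(1+\zeta_jz)$. Collecting the terms $(i,j)$ and
$(j,i)$ gives
\[ \frac{T(z)\overline{T(z')}-P'(z)\overline{P'(z')}}{1-z\overline{z'}}=\sum_{i<j}|\zeta_i-\zeta_j|^2P_{ij}(z)\overline{P_{ij}(z')}. \]
Comparing the coefficients of $(z\overline{z'})^{k-1}$, we find
\[ S_k=\sum_{i<j}|\zeta_i-\zeta_j|^2|a^{ij}_{k-1}|^2 . \]
Since $\|P\|_2\le4\|P_{ij}\|_2$, our assumption forces $|\zeta_i-\zeta_j|\le4n^{-7/2}$ for all $i,j$. Then
$|a_k^{ij}|=(1+o(1))\binom{n-2}k$ uniformly. So $\nu$ is the point mass at $0$, and $\int\beta'\,d\nu>\kappa$.

Suppose instead that $S\ge n^{-7}\|P\|_2^2$ for all large $n$. For fixed $h>0$ let
\[ \chi(y)=\frac{y^{20}}{h+y^{20}},\qquad \eta(y)=(\beta(y)-\kappa y)\,\chi(y), \]
and apply \eqref{parts} with $\tau_k=\eta(y_k)$. With $y=y_k$, the coefficient of $|a_k|^2$ on the left is
\[ 2n^2y\,\eta(y)-k^2\big(\eta(y+1/n)-\eta(y)\big)\ge A_1n^2y^{22}-A_2n(|y|+1/n)^{20}\ge-A_3n^{-9}, \]
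where the constants $A_i>0$ do not depend on $n$. Hence
\[ \sum_k\big(\eta'(y_k)+O(1/n)\big)S_k\ge-A_3n^{-8}\|P\|_2^2\ge-A_3S/n, \]
and so $\int\eta'\,d\nu\ge0$. Now let $h\to0$. Since $y\chi'=20\chi(1-\chi)$, the function $\eta'$ tends boundedly to
$\beta'-\kappa$ for $y\ne0$, and it vanishes at $0$. As $\beta'(0)>\kappa$, we again get $\int\beta'\,d\nu\ge\kappa$. This
contradiction proves c).

\begin{thebibliography}{99}
\bibitem{Ako} R.~R. Akopyan, \emph{Tur\'an's inequality in $H_2$ for algebraic polynomials with restrictions to their zeros}, East J. Approx. \textbf{6} (2000), 103--124.
\bibitem{deB} N.~G. de Bruijn, \emph{Inequalities concerning polynomials in the complex domain}, Indag. Math. \textbf{9} (1947), 591--598.
\bibitem{Clu} J.~Clunie, \emph{On meromorphic schlicht functions}, J. London Math. Soc. \textbf{34} (1959), 215--216.
\bibitem{GG} R.~B. Gardner and N.~K. Govil, \emph{An $L^p$ inequality for a polynomial and its derivative}, J. Math. Anal. Appl. \textbf{194} (1995), 720--726.
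\bibitem{GR} N.~K. Govil and Q.~I. Rahman, \emph{Functions of exponential type not vanishing in a half-plane and related polynomials}, Trans. Amer. Math. Soc. \textbf{137} (1969), 501--517.
\bibitem{Lax} P.~D. Lax, \emph{Proof of a conjecture of P.~Erd\H{o}s on the derivative of a polynomial}, Bull. Amer. Math. Soc. \textbf{50} (1944), 509--513.
\bibitem{Mal63} M.~A. Malik, \emph{An inequality for polynomials}, Canad. Math. Bull. \textbf{6} (1963), 65--69.
\bibitem{Mal69} M.~A. Malik, \emph{On the derivative of a polynomial}, J. London Math. Soc. (2) \textbf{1} (1969), 57--60.
\bibitem{MMR} G.~V. Milovanovi\'c, D.~S. Mitrinovi\'c and Th.~M. Rassias, \emph{Topics in polynomials: extremal problems, inequalities, zeros}, World Scientific, 1994.
\bibitem{Rah61} Q.~I. Rahman, \emph{Some inequalities for polynomials and related entire functions}, Illinois J. Math. \textbf{5} (1961), 144--151.
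\bibitem{RS88} Q.~I. Rahman and G.~Schmeisser, \emph{$L^p$ inequalities for polynomials}, J. Approx. Theory \textbf{53} (1988), 26--32.
\bibitem{RS02} Q.~I. Rahman and G.~Schmeisser, \emph{Analytic theory of polynomials}, Oxford University Press, 2002.
\bibitem{Rat} N.~A. Rather, \emph{$L^p$ inequalities for the polar derivative of a polynomial}, J. Inequal. Pure Appl. Math. \textbf{9} (2008), no.~4, Art.~103.
\bibitem{Ste} C.~Stein, \emph{Approximate computation of expectations}, IMS Lecture Notes--Monograph Series, vol.~7, 1986.
\end{thebibliography}

\end{document}
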